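\documentclass{article}
\usepackage{a4}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}
\newcommand{\Sy}{\mathscr S}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Quotients of spherical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luna attached a quotient to every distinguished subset of colors of a spherical system, and conjectured that it is again a spherical system. Bravi proved this by means of his classification of primitive spherical systems. Here we deduce it directly from the axioms and the list of Dynkin diagrams.
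\end{abstract}

\section*{Introduction}

Let $R$ be a reduced root system. Spherical $R$-systems were introduced in \cite{Lu} as the combinatorial counterpart of wonderful varieties. Surjective morphisms with connected fibers correspond to distinguished subsets of colors. Such a subset is called good if the quotient it defines satisfies the axioms of spherical systems.

The paper \cite{Br} contains two results: the tables of primitive spherical systems, and the following theorem, conjectured by Luna.

\begin{main}[Bravi]
In a spherical system of adjoint type, every distinguished subset of colors is good.
\end{main}

The proof in \cite{Br} rests on the tables, on the computation of the minimal quotients of their entries, and on a study of how the entries can be glued. Bravi and Pezzini remark in \cite{BP} that they know only this case-by-case proof. The geometric description of quotients (see \cite{Ho}) applies to an abstract spherical system only once the existence part of Luna's conjecture is known.

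Here we prove the theorem, for every $R$, without any list of spherical systems, not even in rank 2. The tables of \cite{Br} are neither used nor reproved.

The idea is to treat one extremal ray of the quotient at a time. By induction we may suppose that the distinguished subset is minimal and that the generator $\gamma$ of the ray involves all spherical roots. We then follow a path in the Dynkin diagram of the spherical roots, keeping one inequality between the coefficients of $\gamma$. The path must close up, and this forces the rank to be 2 or 3. A few overlaps of supports at a multiple bond are treated separately.

The passage to minimal subsets and the collapsing of a root of type $c(n)$ are taken from \cite{Br}, and restriction to a set of spherical roots from \cite{BP}. Building a minimal element one root at a time is an old device, see \cite{La,St}; related minimal elements for wonderful varieties are studied in \cite{BGM}.

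\bigskip
Section~\ref{sec:def} contains the definitions and a lemma on pairs of spherical roots. Section~\ref{sec:crit} deals with the minimal situation just described. In Section~\ref{sec:gen} we deduce the theorem.

\section{Basic Definitions}\label{sec:def}

\subsection{Spherical systems}

Let $S$ be a base of $R$. Its elements will be called nodes, and are numbered as in \cite{Bo}. The spherical $R$-roots of adjoint type are the following elements $\sigma$ of $\N S$.

\begin{center}
\begin{tabular}{lllll}
type & support & $\sigma$ & positive nodes & special node\\
\hline
$a(n)$, $n\ge1$ & $\mathsf A_n$ & $\alpha_1+\dots+\alpha_n$ & $\alpha_1,\alpha_n$\\
$b(n)$, $n\ge2$ & $\mathsf B_n$ & $\alpha_1+\dots+\alpha_n$ & $\alpha_1$ & $\alpha_n$\\
$c(n)$, $n\ge3$ & $\mathsf C_n$ & $\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$ & $\alpha_2$ & $\alpha_1$\\
$f$ & $\mathsf F_4$ & $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ & $\alpha_4$\\
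$g$ & $\mathsf G_2$ & $2\alpha_1+\alpha_2$ & $\alpha_1$\\
\hline
$2a$ & $\mathsf A_1$ & $2\alpha_1$ & $\alpha_1$\\
$aa$ & $\mathsf A_1\times\mathsf A_1$ & $\alpha_1+\alpha_1'$ & $\alpha_1,\alpha_1'$\\
$d(n)$, $n\ge3$ & $\mathsf D_n$ & $2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n$ & $\alpha_1$\\
$2b(n)$, $n\ge2$ & $\mathsf B_n$ & $2\alpha_1+\dots+2\alpha_n$ & $\alpha_1$\\
$b'$ & $\mathsf B_3$ & $\alpha_1+2\alpha_2+3\alpha_3$ & $\alpha_3$\\
$2g$ & $\mathsf G_2$ & $4\alpha_1+2\alpha_2$ & $\alpha_1$\\
\hline
$g'$ & $\mathsf G_2$ & $\alpha_1+\alpha_2$ & $\alpha_2$ & $\alpha_1$
\end{tabular}
\end{center}

The positive nodes are those with $\alpha^\vee(\sigma)>0$. Every other node of the support is orthogonal to $\sigma$, except the special node of $g'$. We put $c(2)=b(2)$. The types in the first block are called \emph{split}, those in the second \emph{unsplit}.

A subset $S^p\subset S$ is \emph{compatible} with $\sigma$ if it is orthogonal to $\sigma$ and contains all nodes of $\supp\sigma$ that are neither positive nor special.

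\begin{definition}
A spherical system $\Sy=(S^p,\Sigma,A)$ consists of a subset $S^p\subset S$, a set $\Sigma$ of pairwise non-proportional spherical $R$-roots compatible with $S^p$, and a finite set $A$ whose elements $D$ take integer values $D(\sigma)$ on $\Sigma$, subject to the following axioms.
\begin{itemize}
\item[(A1)] For $D\in A$ one has $D(\sigma)\le1$, with equality only if $\sigma\in S$.
\item[(A2)] For $\alpha\in S\cap\Sigma$, the set $A(\alpha)=\{D\in A:D(\alpha)=1\}$ has two elements, whose sum is $\alpha^\vee$ on $\Sigma$.
\item[(A3)] The sets $A(\alpha)$ cover $A$.
\item[($\Sigma1$)] If $2\alpha\in\Sigma$ with $\alpha\in S$, then $\alpha^\vee$ is even and non-positive on $\Sigma\setminus\{2\alpha\}$.
\item[($\Sigma2$)] If $\alpha+\alpha'\in\Sigma$ is of type $aa$, then $\alpha^\vee=\alpha'^\vee$ on $\Sigma$.
\end{itemize}
\end{definition}

The rank is $r=|\Sigma|$. The system is cuspidal if the supports of its roots cover $S$. From now on ``root'' means element of $\Sigma$, and a root is simple if it lies in $S$.

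A node $\alpha$ moves a set $\Delta(\alpha)$ of \emph{colors}. This set is empty if $\alpha\in S^p$, and is $A(\alpha)$ if $\alpha\in\Sigma$. Otherwise it has one element $D_\alpha$, with the values of $\frac12\alpha^\vee$ if $2\alpha\in\Sigma$ and of $\alpha^\vee$ if not. One identifies $D_\alpha$ with $D_{\alpha'}$ when $\alpha+\alpha'\in\Sigma$ is of type $aa$. Let $\Delta$ be the set of all colors. A root \emph{carries} the colors that are positive on it, and a color is \emph{free} if at most one root carries it.

\subsection{Pairs of spherical roots}

Since $S^p$ is orthogonal to every root, we have:
\begin{itemize}
\item[(P)] a node of $S^p$ adjacent to a node in the support of a root belongs to that support.
\end{itemize}

\begin{lemma}\label{lem:pairs}
Let $\sigma\ne\tau$ be roots.
\begin{enumerate}
\item If they carry a common color, then either both are simple, or they are orthogonal and form one of the pairs
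\[\{\alpha_1+\dots+\alpha_{n-2}+\alpha_{n-1},\ \alpha_1+\dots+\alpha_{n-2}+\alpha_n\},\qquad\{\alpha_1+\alpha_2,\ \alpha_2+\alpha_3\},\]
in a subdiagram of type $\mathsf D_n$ ($n\ge3$), respectively $\mathsf B_3$.
\item $(\sigma,\tau)\le0$.
\item If $\sigma$ is split, $\tau$ is unsplit and $(\sigma,\tau)\neq0$, then $\sigma^\vee(\tau)\le-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By (A1) and ($\Sigma1$) we may assume that the color is $D_\alpha=\alpha^\vee$, so that $\alpha$ is a positive node of both roots. If $\sigma=\alpha+\alpha'$ is of type $aa$, then by ($\Sigma2$) $\tau$ is of type $a(n)$, $n\ge3$, with ends $\alpha,\alpha'$, which contradicts (P). So both supports are connected. By (P), each contains the nodes of the other that can be reached from $\alpha$ through $S^p$.

If $\sigma$ is not of type $a$, $b(2)$ or $g'$, these are all its nodes but the special one. Together with the same condition for $\tau$, this leaves in the table only multiples of $\sigma$ for $\tau$. Hence the supports are two paths starting at $\alpha$, with only their ends outside $S^p$. Neither contains the other, and by (P) each has exactly one node beyond the point where they part. This gives the two pairs.

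2. Suppose $(\sigma,\tau)>0$. Then each support contains a positive node of the other root. By part 1 the roots have no common positive node, so each has a positive node which is special for the other. Special nodes are short, so both roots are of type $c(n)$ with $n\ge3$. But two such roots cannot each begin at the second node of the other.

3. The root $\sigma$ lies in $R$. The root $\tau$ is a sum of two elements of $R$, each congruent modulo $\Z S^p$ to a positive multiple of a positive node of $\tau$. By part 2 and ($\Sigma2$), $\sigma^\vee$ is negative on both.
\end{proof}

By part 2, $\Sigma$ is linearly independent (an argument credited to Maffei in \cite{Br}), so colors are linear forms on its span. On this span the coroots are as follows.
\begin{itemize}
\item A root of type $a$ carries two colors, with value 1, and $\sigma^\vee$ is their sum.
\item An unsplit root carries one color $D$, with value 2, and $\sigma^\vee=D$.
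\item Any other root carries one color $D$, with value 1. With $\beta$ the special node, $\sigma^\vee$ is $2D+\beta^\vee$ in types $b$ and $c$, $2D$ in types $f$ and $g$, and $3D+\beta^\vee$ in type $g'$.
\end{itemize}
The numbers $\sigma^\vee(\tau)$ are therefore integers, and $\Sigma$ has a Dynkin diagram of finite type. Non-orthogonal roots are called \emph{neighbors}.

A split root $\rho$ has two \emph{halves} $C,C'$, with $C+C'=\rho^\vee$ and $C(\rho)=C'(\rho)=1$. In type $a$ they are its two colors. Otherwise they are its color $D$ and a new symbol with the values of $\rho^\vee-D$, called \emph{virtual}. We write $\rho=[C,C']$ and $C\in\rho$. For any root $\tau\ne\rho$, the inequality $\rho^\vee(\tau)\le0$ gives two rules.
\begin{itemize}
\item[(H1)] If $C(\tau)>0$, then $C'(\tau)<0$.
\item[(H2)] If $C(\tau)<0$, then $\tau$ is a neighbor of $\rho$ or $C'(\tau)>0$.
\end{itemize}

\subsection{Quotients}

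A subset $K\subset\Delta$ is \emph{distinguished} if some combination $\sum_{C\in K}n_CC$ with all $n_C>0$ is non-negative on $\Sigma$. Put
\[M=\{x\in\N\Sigma: C(x)=0\ \text{for all}\ C\in K\},\qquad S^p/K=\{\alpha\in S:\Delta(\alpha)\subset K\}.\]
Let $\Sigma/K$ be the set of minimal generators of $M$, and $A/K$ the union of the $A(\alpha)$ with $\alpha\in S\cap\Sigma/K$. The subset $K$ is \emph{good} if $\Sy/K=(S^p/K,\Sigma/K,A/K)$ is a spherical system.

Applying $\sum n_CC$ shows that
\begin{equation}\label{eq:test}
x\in\N\Sigma\ \text{ and }\ C(x)\le0\ \text{ for all }C\in K\quad\Longrightarrow\quad x\in M.
\end{equation}
We say that such an $x$ \emph{passes the test}. Only the colors carried by the roots occurring in $x$ need to be checked.

The set $S^p/K$ is orthogonal to $M$. So a spherical $R$-root in $M$ is compatible with it as soon as the nodes of its support that are neither positive nor special move only colors of $K$.

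\section{Critical pairs}\label{sec:crit}

\subsection{The statement}

\begin{definition}
The pair $(\Sy,K)$ is \emph{critical} if $\Sy$ is cuspidal of rank $r\ge2$, $K$ is a minimal non-empty distinguished subset, and $M=\N\gamma$, where $\gamma=\sum_{\sigma\in\Sigma}m_\sigma\sigma$ has all $m_\sigma>0$.
\end{definition}

\begin{theorem}\label{thm:crit}
For a critical pair, $\gamma$ is a spherical $R$-root compatible with $S^p/K$.
\end{theorem}

The proof, by induction on $r$, occupies this section.

A form that vanishes on $\gamma$ and does not change sign on $\Sigma$ is zero. Hence $\sum n_CC=0$. By minimality this is the only linear relation in $K$, up to a scalar. As $K$ spans the annihilator of $\gamma$, we get $|K|=r$. Every color of $K$ takes both signs on $\Sigma$. On every root some color of $K$ is positive, by \eqref{eq:test}, and therefore some color of $K$ is negative. Moreover:
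\begin{itemize}
\item[(X)] a non-zero $x$ that passes the test is a multiple of $\gamma$, and so involves all roots;
\item[(Y)] a non-zero element of $\N K$ that is non-positive on $\Sigma$ involves all $r$ colors of $K$.
\end{itemize}

Suppose that two roots $\sigma,\tau$ carry the same color outside $K$. Each also carries a color of $K$, so both are of type $a$. By (H1), $\sigma+\tau$ passes the test. Thus $\gamma=\sigma+\tau$, and the two roots are orthogonal. By Lemma~\ref{lem:pairs}, $\gamma$ is of type $aa$ or $d(n)$. In the latter case the colors of $K$ are $D_{\alpha_{n-1}}$ and $D_{\alpha_n}$, so $\gamma$ is compatible with $S^p/K$. From now on we may assume that
\begin{equation}\label{eq:free}
\text{every color outside $K$ is free.}
\end{equation}

\subsection{Exceptional overlaps}

Call $\Sy$ \emph{exceptional} if it has a root $\sigma$ of type $g'$, or if it has a root $\sigma$ of type $c(n)$, $n\ge2$, with special node $\beta$, together with a root $\sigma_0$ equal to $\beta$, $2\beta$ or $\beta+\beta'$ (of type $aa$). We prove Theorem~\ref{thm:crit} in these cases, according to the component of $R$ that contains $\sigma$.

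\subsubsection*{Type $\mathsf G_2$}

The color $D_{\alpha_2}$ of $\sigma$ is negative on some root. Since $\alpha_1^\vee(\sigma)=-1$, by ($\Sigma1$) and ($\Sigma2$) this root is $\alpha_1$. Its only neighbor is $\sigma$. By (H2), its color that is negative on $\sigma$ is free, and its other color is nowhere negative, hence outside $K$. So $\alpha_1+\sigma$ passes the test. Thus $\gamma$ is of type $g$, and $\alpha_2\in S^p/K$.

\subsubsection*{Type $\mathsf C_N$, $N\ge2$}

Let $D\in K$ be the color of $\sigma$. By Lemma~\ref{lem:pairs} and (P), the only other root whose support meets $\supp\sigma$ is $\sigma_0$. So $D$ vanishes on all other roots, and $D(\sigma_0)=-e$, where $e$ is the coefficient of $\beta$ in $\sigma_0$. Some color is negative on $\sigma$, so $\beta$ is adjacent to a node $\beta_0\notin\supp\sigma$. In particular $r\ge3$.

Replace the nodes of $\supp\sigma$ by the long root $\beta^\flat=\beta+\sigma$. This gives a base of a subsystem $R^\flat$, in which $\mathsf C_N$ has become $\mathsf C_{N-n+1}$. Delete $\sigma$ and $D$, and replace $\sigma_0$ by $\sigma_0+e\sigma$, that is, $\beta$ by $\beta^\flat$. The new roots form a basis of $\Z\Sigma\cap\ker D$, and on this lattice $(\beta^\flat)^\vee=\beta^\vee$. So the axioms persist, and we obtain a spherical $R^\flat$-system with the same monoid $M$. The linear relations in $K\setminus\{D\}$ on $\ker D$ come from those in $K$, so the new pair is critical, of rank $r-1$.

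By induction $\gamma$ is of type $c(N-n+1)$ or $2b(2)$ in $R^\flat$. In the second case, ($\Sigma1$) excludes first $2\beta_0$ and then $2\beta$ from $\Sigma$, which gives $\gamma/2\in M$, a contradiction. In the first case $\gamma$ is of type $c(N)$ in $R$, and compatibility carries over because $D\in K$.

\subsubsection*{Type $\mathsf B_N$, $N\ge3$}

Here $\sigma=\alpha_{N-1}+\alpha_N$. Let $j$ be minimal such that $\alpha_i+\alpha_{i+1}\in\Sigma$ for $j\le i<N$, and let $h_i$ be the coefficient of $\alpha_i$ in $\gamma$. For $j<i<N$ the color $D_{\alpha_i}$ lies in $K$ by \eqref{eq:free}, so $h_j,\dots,h_N$ is an arithmetic progression. By Lemma~\ref{lem:pairs}, $\alpha_j$ occurs in one root only, so $h_j<h_{j+1}$. Hence $h_{N-1}<h_N$, that is, $\beta^\vee(\gamma)>0$.

It follows that $\sigma_0=\beta=[E,D]$, with $E\notin K$ and $D\in K$. By (H2), $D$ can be negative only on $\tau=\alpha_{N-2}+\alpha_{N-1}$, so $\tau\in\Sigma$. Since $m_\beta-m_\tau=h_N-h_{N-1}>0$, the equation $D(\gamma)=0$ forces $D(\tau)=-2$. Then $2\beta+\tau+\sigma$ passes the test, so $\gamma$ is of type $b'$. The three colors of $K$ are $D$, $D_{\alpha_{N-1}}$ and $D_{\alpha_{N-2}}$, which gives compatibility.

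\subsubsection*{Type $\mathsf F_4$, $n=3$}

Here $\alpha_2\in S^p$ and $\alpha_3\notin S^p$, so the root containing $\alpha_1$ is $\tau=\alpha_1+\alpha_2+\alpha_3$. As $\alpha_4^\vee(\tau)=-1$, we have $\sigma_0=\alpha_4$, and $\tau$ is its only neighbor. As in type $\mathsf G_2$, the color of $\alpha_4$ that vanishes on $\tau$ is outside $K$. So $\alpha_4+\sigma+\tau$ passes the test, and $\gamma$ is of type $f$. The colors $D_{\alpha_3}$ of $\sigma$ and $D_{\alpha_1}$ of $\tau$ lie in $K$.

\subsubsection*{Type $\mathsf F_4$, $n=2$}

Here $\sigma=\alpha_2+\alpha_3$, and none of the four nodes is in $S^p$. Lemma~\ref{lem:pairs}, ($\Sigma1$) and ($\Sigma2$) show in turn that $\alpha_4\in\Sigma$, that $\sigma_0=\alpha_3$, and that the root containing $\alpha_1$ is $\alpha_1$ or $\tau=\alpha_1+\alpha_2$. The pairs of neighbors are $(\alpha_3,\alpha_4)$, $(\alpha_4,\sigma)$, and either $(\alpha_1,\sigma)$ or $(\alpha_3,\tau)$. By (H2), a color of $\alpha_3$ that is negative on $\tau$ is free. If $\tau\in\Sigma$, then $\alpha_2^\vee(\gamma)=0$ reads
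\begin{equation}\label{eq:f4}
m_{\alpha_3}=m_\tau+m_\sigma.
\end{equation}

The roots $\alpha_3$ and $\alpha_4$ have no common color. Such a color would lie in $K$, and so be negative on a root $\rho$. By (H2), $\rho$ would be a third simple root carrying their two other colors, and then $\rho^\vee(\alpha_4)=-2+1\ne0$, which is impossible.

So $\alpha_3=[F,F']$ and $\alpha_4=[G,G']$, with $F(\alpha_4)=G(\alpha_3)=-1$ and $F'(\alpha_4)=G'(\alpha_3)=0$. By (H1) and (H2), a further root carrying one of $F,G$ carries both.

\emph{Suppose $F$ and $G$ are free.} By (Y) they are not both in $K$. The color $F'$ can be negative only on $\tau$, and $G'$ only on $\sigma$. If $F'\in K$, then $F'(\tau)=-2$ by \eqref{eq:f4}, and $F\in K$, since otherwise $2\alpha_3+\tau+\sigma$ would pass the test. So in any case $F\in K$, whence $G\notin K$, $G'\in K$ and $G'(\sigma)=-1$. Then $F'\in K$, since otherwise $\alpha_3+\alpha_4+\sigma$ would pass the test. Thus $F'(\tau)=-2$ and $F'$ is free. Now $F(\gamma)=G'(\gamma)=0$ gives $m_{\alpha_3}=m_{\alpha_4}\le m_\sigma$, contrary to \eqref{eq:f4}.

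\emph{Hence there is a root $\rho=[F,G]$.} We have $F,G\in K$ and $F'(\rho)=G'(\rho)=-1$. By (H2), any further root carrying $F'$ or $G'$ is a simple neighbor of $\rho$. One of $G,G'$ is negative on $\sigma$, and the only further root that can carry this color is $\alpha_1$, which has no simple neighbor. In both cases $G'$ is free.

If $G(\sigma)=0$, then $G(\gamma)=0$ gives $m_{\alpha_3}=m_{\alpha_4}+m_\rho$. So $F$ is negative on a root other than $\alpha_4$. This is not $\tau$, as $F$ is not free, so it carries $F'$. Thus neither color of $\alpha_3$ is free, so $\tau\notin\Sigma$ and $\alpha_3^\vee(\gamma)=0$. This means $2m_{\alpha_3}=m_{\alpha_4}$, a contradiction.

Therefore $G(\sigma)=-1$, $\rho=\alpha_1$, and $F'$ is free. From $F(\gamma)=0$ we get $G'(\gamma)=m_{\alpha_4}-m_{\alpha_1}=m_{\alpha_3}>0$, so $G'\notin K$. Then $\alpha_1+\alpha_3+2\alpha_4+2\sigma$ passes the test. So $\gamma$ is of type $f$, and $K=\{F,F',G,D_{\alpha_2}\}$ gives compatibility.

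\subsection{Chains}

From now on $\Sy$ is not exceptional.

\begin{lemma}
A virtual half of $\sigma$ is non-positive on every other root.
\end{lemma}

\begin{proof}
This is clear in types $f$ and $g$. Let $\sigma$ be of type $b$ or $c$, with positive node $\alpha$ and special node $\beta$, and suppose $(\alpha^\vee+\beta^\vee)(\tau)>0$. As $(2\alpha^\vee+\beta^\vee)(\tau)\le0$, we have $\alpha\notin\supp\tau$ and $\beta^\vee(\tau)\ge2$.

If $\sigma$ is of type $c(n)$, $n\ge2$, this makes $\Sy$ exceptional. If $\sigma$ is of type $b(n)$, $n\ge3$, then by (P) $\tau$ is of type $b'$ and the component is of type $\mathsf B$. The color of $\tau$ lies in $K$, so it is negative on some root. That root has support of type $\mathsf A$, and by orthogonality to $S^p$ it has three consecutive coefficients proportional to $3,2,1$. There is no such root.
\end{proof}

Thus a half $C$ takes the value 1 on the roots $\tau$ with $C\in\tau$ and is non-positive on all others. A half outside $K$ belongs to one root only. Two split roots \emph{meet} if they have a common half; by (H1) distinct roots have at most one.

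In this subsection we work in the Dynkin diagram of $\Sigma$. It has no cycles, and a component has at most one multiple bond or one branch vertex, never both. A triple bond fills its component. A double bond with further vertices on both sides lies in a component $\mathsf F_4$.

A \emph{source} is a root $\sigma$ with $\sigma^\vee(\gamma)>0$. Sources exist because $(\gamma,\gamma)>0$. A source is split, with one half in $K$ and the other positive on $\gamma$. We shall use the following convexity property.
\begin{itemize}
\item[(V)] Let $p,\nu_1,\dots,\nu_l$ be a path such that the $\nu_i$ have no neighbors outside it, are not sources, and have coroots equal to $-1$ on their neighbors. Then $m_p>m_{\nu_1}>\dots>m_{\nu_l}$.
\end{itemize}
Indeed, each $2m_{\nu_i}$ is at most the sum of the neighboring coefficients, and one argues backwards from $\nu_l$.

\begin{proposition}\label{prop:chain}
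Either $r=2$, or $\Sigma=\{p,\nu,\rho\}$ and $K=\{D,F,D'\}$, where $p=[E,D]$ is a source, $\nu=[F,D']$ does not meet $p$, $F\in\rho$, and
\[\text{\rm(I)}\ \ D\in\rho,\ \ \gamma=3p+2\nu+\rho,\qquad\text{or}\qquad\text{\rm(II)}\ \ D\notin\rho,\ \ \gamma=2p+\nu+\rho.\]
\end{proposition}

\begin{proof}
A \emph{chain} is a sequence of split roots $\tau_i=[F_i,D_i]$, $1\le i\le k$, no two of which meet, such that $\tau_1$ is a source, all $D_i$ lie in $K$, and
\[D_i(\tau_{i+1})<0,\qquad F_{i+1}(\tau_i)<0,\qquad D_{i+1}(\tau_i)=0\qquad(i<k).\]
By (H2) it is a path. Put $E=F_1$, $p=\tau_k$, $D=D_k$ and $x=\tau_1+\dots+\tau_k$. Then $D(x)=1$, and the other colors of $K$ are non-positive on $x$.

A root $\nu$ with $D(\nu)<0$ is \emph{forward} if it does not meet the chain; it is then a neighbor of $p$. If it is split, we write $\nu=[F,D']$ with $F(p)<0$.

\medskip
{\it Step 1. Closing a chain.} Let $\nu$ be forward. In each of the following cases the indicated element passes the test.
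\begin{itemize}
\item[(C1)] $\nu$ is unsplit and $D(\nu)\le-2$: take $2x+\nu$.
\item[(C2)] $\nu$ is split, and $D'\notin K$ or $D'(p)<0$: take $x+\nu$.
\end{itemize}
If $\nu$ is split and (C2) fails, then $\nu$ extends the chain, and we have two more cases.
\begin{itemize}
\item[(C3)] There is a root $\rho=[D,F]$, and $D(\nu)\le-2$: take $3x+2\nu+\rho$. (Here $\rho$ and $\nu$ are neighbors, so $D'(\rho)\le-2$.)
\item[(C4)] There is a root $\rho\ne\nu$ with $F\in\rho$, $D\notin\rho$ and $D(\nu+\rho)\le-2$: take $2x+\nu+\rho$. (Use (H1) for $D'$ and for the other half of $\rho$.)
\end{itemize}
By (X), the element is $\gamma$ and involves all roots. Since $|K|=r$, the set $K$ consists of $D_1,\dots,D_k$ and one color of $\nu$ in the first two cases, and of $D_1,\dots,D_k,F,D'$ in the last two. If $k\ge2$, none of these colors is negative on $\tau_1$, which is impossible. So $k=1$, and the proposition holds.

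We now assume that none of (C1)--(C4) occurs for any chain, and derive a contradiction.

\medskip
{\it Step 2. Loads.} The \emph{load} of a chain is $\sum|D(\rho)|m_\rho$, summed over the roots $\rho$ that meet the chain and have $D(\rho)<0$. The chain is \emph{admissible} if $m_p$ exceeds its load. A chain of length 1 has load zero.

Fix a component containing a source. If it has a multiple bond whose short end is a source, let $\tau_1$ be that end; otherwise let $\tau_1$ be any of its sources. Take a longest admissible chain starting at $\tau_1$. Let $\mathcal C$ be the set of roots other than $p$ that contain $D$. Since $D(\gamma)=0$,
\begin{equation}\label{eq:flow}
\sum_{\nu\ \mathrm{forward}}|D(\nu)|\,m_\nu>\sum_{\rho\in\mathcal C}m_\rho.
\end{equation}
If a forward root $\nu$ is unsplit, then $D(\nu)=-1$, and $F_k(\nu)<0$ by Lemma~\ref{lem:pairs}(3). If it is split, then by maximality
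\begin{equation}\label{eq:max}
m_\nu\le\ell(\nu),
\end{equation}
where $\ell(\nu)$ is the load of the chain extended by $\nu$. We claim that every root $\rho$ contributing to $\ell(\nu)$ is of one of four kinds.
\begin{itemize}
\item[(a)] $\rho=[D,F]$.
\item[(b)] $F\in\rho$, and $\rho$ is a neighbor of $p$ with $D(\rho)=0$ and $F_k(\rho)<0$.
\item[(c)] $D\in\rho$, and $\rho$ is a neighbor of $\nu$ not meeting it.
\item[(d)] $F_k\in\rho$, $F_k(\nu)<0$, and $\rho$ is a neighbor of $\nu$ not meeting it.
\end{itemize}

If $\rho$ meets $\nu$, then $F\in\rho$. If also $D\notin\rho$, then $D(\rho)=0$ since (C4) fails. So $F_k\notin\rho$ by (H1), and (H2) gives (b).

If $\rho$ does not meet $\nu$, it is a neighbor of $\nu$ and so of no $\tau_i$. Write $\rho=[B,B']$ with $B(\nu)<0$. If $B$ belongs to the chain, then $B\in p$ by (H2), and we have (c) or (d). Otherwise $B'$ belongs to the chain, so $B'\in K$, and $B(x)<0$ by (H1). From $\rho^\vee(x)=0$ we get $B'(x)>0$, so $B'=D$, and we have (c). This proves the claim.

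Since $\ell(\nu)>0$, some such $\rho$ exists, and it follows that $D(\nu)=-1$. In cases (a) and (b) this is the failure of (C3) and (C4). In case (c) there would otherwise be two multiple bonds, and in case (d) a triple bond. In cases (a) and (b) the roots $\rho$ and $\nu$ are then orthogonal, so $D'(\rho)=-1$.

\medskip
{\it Step 3. In case (c) too, $D'(\rho)=-1$.} Otherwise $\nu$ is the short end of a double bond with $\rho$, and by our choice it is not a source. So $2m_\nu\le m_p+2m_\rho$. As $D(\gamma)=0$, there is a root $\nu'\ne\nu$ with $D(\nu')<0$.

This root is not a neighbor of $\rho$. If it were, the component would be $p,\nu,\rho,\nu'$, so $k=1$, and (H2) would give $E\in\nu'$. Writing $\rho=[D,B]$, we conclude that $B\in\nu'$, and that $D'\notin\nu'$. Now $D(x+\nu)=0$ and $\rho^\vee(x+\nu)=-1$, so $B(x+\nu)=-1$. It follows that $2(x+\nu)+\rho+\nu'$ passes the test.

Hence $\Sigma$ consists of the chain and $\nu,\rho,\nu'$. On each of these roots $D+D'+B$ is non-positive. As $r\ge4$, this contradicts (Y).

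\medskip
{\it Step 4. Counting contributions.} Distinct split forward roots have distinct halves $F$, since (C4) fails. So a root of $\mathcal C$ is of kind (a) for at most one $\nu$. It is of kind (c) for at most one $\nu$, as there are no cycles. No root $\rho$ is of kind (b) for two forward roots, since then $p$ would be a branch vertex with $\rho^\vee(p)\le-2$.

Suppose $k=1$. Then (d) does not occur, and $(D-E)(\gamma)<0$. The form $D-E$ is negative only on the forward roots with $E(\nu)=0$; these are split, and its value on them is $-1$. It is at least 2 on $\mathcal C$ and at least 1 on the roots of kind (b). Summing over these $\nu$, we get $\sum m_\nu>\sum\ell(\nu)$, contrary to \eqref{eq:max}. Hence $k\ge2$.

\medskip
{\it Step 5. Multiple bonds.} Suppose that a forward root $\nu$ is unsplit. Both halves of $p$ are negative on $\nu$. Another root containing one of them would form a second multiple bond with $\nu$, by (H2) and Lemma~\ref{lem:pairs}(3). So $D$ is non-zero only on $p$ and $\nu$, and $m_\nu=m_p$. But $\nu$ and all roots beyond it are unsplit, hence not sources, and this contradicts (V).

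Suppose that (d) occurs. Then the component is $\tau_1,p,\nu,\rho$, of type $\mathsf F_4$. By (H2), every root other than $p$ containing $F_2$ contains $D_1$, so it equals $\rho$. Hence $D_1$ is negative only on $p$, and $D$ only on $\nu$ and $\rho$, always with value $-1$. The relations $(D_1+D)(\gamma)=0$ and $E(\gamma)>0$ give
\[m_\nu\ \ge\ m_{\tau_1}+\sum_{\rho'\in\mathcal C}m_{\rho'}\ >\ m_\rho+\sum_{\rho'\in\mathcal C}m_{\rho'}\ \ge\ \ell(\nu),\]
contrary to \eqref{eq:max}.

\medskip
{\it Step 6. Branch vertices.} By \eqref{eq:flow} and \eqref{eq:max}, two possibilities remain.
\begin{itemize}
\item[(i)] A root of $\mathcal C$ is of kind (a) for $\nu$ and of kind (c) for another forward root $\nu'$.
\item[(ii)] A root $\rho$ is of kind (b) for $\nu$.
\end{itemize}
In both cases $p$ is a branch vertex, so the component is simply laced. One half of $p$ is negative on exactly one neighbor $q$, and the other half on the remaining two. In (i), $q=\tau_{k-1}$, and $q$ meets neither of the other neighbors. In (ii), $q=\nu$ meets exactly one of them, and $\tau_{k-1}$ is the one it does not meet.

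So $\tau_{k-1}$ is determined by $p$, and does not depend on $\tau_1$. Since $\tau_1$ could be any source of the component, all these sources lie on the leg through $\tau_{k-1}$. Therefore (V) applies to the other two legs.

In case (i), the given root $\rho\in\mathcal C$ follows $\nu'$ on its leg, so $m_\rho<m_{\nu'}$. Write $\nu'=[F',D'']$, so that $D''(\rho)=-1$. The only other possible contribution to $\ell(\nu')$ is from a root $[D,F']$. By (H1), such a root would make $F'$ negative on $\rho$ as well, giving a multiple bond. So $\ell(\nu')=m_\rho$, contrary to \eqref{eq:max}.

In case (ii), write $\rho=[F,B]$. Since $m_\nu<m_p$, the color $D$ is negative on a further root $\eta$. By (H2), $F_k\in\eta$, and $D(\eta)=-1$. As $F_k$ is negative on both $\tau_{k-1}$ and $\rho$, and $\eta$ is not a neighbor of both, $\eta$ meets one of them. By (H1) the common half is negative on $p$, so it is $D_{k-1}$ or $F$. It is not $F$, because $F_k(\nu)=0$. Thus $\eta=[F_k,D_{k-1}]$ is unique, and it follows $\rho$ on its leg. In particular $m_\eta<m_\rho$.

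Now $F\in K$. If $F$ were negative only on $p$, we would have $(D+F)(\gamma)\ge m_\rho-m_\eta>0$. So $F(\xi)<0$ for some root $\xi\ne p$. Applying (H2) to $\nu$ gives $F(\eta)=0$, so $\xi\neq\eta$ and $B(\eta)=-1$. Applying it to $\rho$ gives $\xi=[B,B']$ for some $B'$.

The root $\xi$ does not meet $\eta$. Otherwise $B'$, being negative on $\rho$, would be $F_k$, against the uniqueness of $\eta$. So $\xi$ follows $\eta$ on the leg. As $B(\nu)<0$, (H2) gives $B'\in\nu$. Finally, a half of $\eta$ is negative on $\xi$, and it belongs to $p$ or $\tau_{k-1}$; so $\xi$ meets one of these two roots. But $B'\in\nu$ is not in the chain, $B\notin p$, and $B\notin\tau_{k-1}$ by (H2), since $B(\nu)<0$. This contradiction ends the proof.
\end{proof}

\subsection{Critical pairs of rank $\le3$}

It remains to recognize $\gamma$ in the cases of Proposition~\ref{prop:chain}. Bonds now refer to the diagram of $S$.

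\subsubsection*{Rank 3}

In case (I), the equations $C(\gamma)=0$, $C\in K$, give $D(\nu)=D'(\rho)=-2$ and $F(p)=-1$. So $\nu$ and $\rho$ share a color without being orthogonal. By Lemma~\ref{lem:pairs} they are simple, and then so is $p$. The nodes $\rho,\nu,p$ form a diagram $\mathsf B_3$. Thus $\gamma$ is of type $b'$, and $\nu,\rho\in S^p/K$.

In case (II) we have $F(p)=-1$ and $D(\nu+\rho)=-2$. Since $D+F\ne0$, we get $D(\nu)=-2$ and $D(\rho)=0$. By (H2), $\rho$ is a neighbor of $p$. So $\nu$, which is of type $a$, is long in $R$, while $p$ and $\rho$ are short.

The node $\delta\in\supp p$ that moves $D$ has $\delta^\vee(\nu)\le-2$. So $\delta$ is the short end of the double bond, and the long end is an end of $\supp\nu$, hence not in $S^p$. This excludes type $c(3)$ for $p$, so $p$ is of type $a$. Lemma~\ref{lem:pairs} leaves two cases.
\begin{itemize}
\item The roots $\nu$ and $\rho$ are simple. Then $\rho$, $\supp p$ and $\nu$ form a diagram $\mathsf C_n$, and $\gamma$ is of type $c(n)$. Only its first two nodes move colors outside $K$.
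\item We have $\nu=\alpha_1+\alpha_2$ and $\rho=\alpha_2+\alpha_3$. As $\Sy$ is not exceptional, $p=\alpha_3+\alpha_4$. Then $\gamma$ is of type $f$, and $K=\{D_{\alpha_1},D_{\alpha_2},D_{\alpha_3}\}$.
\end{itemize}

\subsubsection*{Rank 2}

Some node pairs positively with $\gamma$, so $E(\gamma)>0$ for some color $E\notin K$. The root carrying $E$ is $\sigma=[E,D]$, of type $a(n)$, with $D\in K$. Let $\tau$ be the other root and $K=\{D,F\}$. Then $D(\tau)<0$, $F(\sigma)<0$ and $F(\tau)=D(\tau)F(\sigma)$. The two roots have no common color.

Let $\delta$ and $\varepsilon$ be the ends of $\supp\sigma$ that move $D$ and $E$. Let $\alpha$ be a positive node of $\tau$ that moves $F$. Then $\delta^\vee(\tau)<0$ and $\alpha^\vee(\sigma)<0$, so $\delta\notin\supp\tau$ and $\alpha\notin\supp\sigma$.

If $\varepsilon\in\supp\tau$, it is the special node of $\tau$. By (P), $\tau$ is of type $c(m)$, $m\ge2$, and $\sigma=\delta+\varepsilon$. Then $\gamma=\sigma+\tau$ is of type $c(m+1)$, and only $\varepsilon$ is outside $S^p/K$.

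Suppose the supports intersect but $\varepsilon\notin\supp\tau$. By (P), $\supp\tau$ contains all inner nodes of $\sigma$, so $E(\tau)<0$. It also contains $\alpha$, so one of these inner nodes is a branch node. Hence $\tau$ is of type $a$ or $d$, and $\sigma^\vee(\tau)\ge-2$. Then $E(\tau)=D(\tau)$ and $E(\gamma)=0$, a contradiction.

We are left with disjoint supports. Unless $\tau$ is of type $aa$, they are joined by exactly one bond, between $\delta$ and $\alpha$.

Let $\tau$ be split. Then $D(\tau)=F(\sigma)=-1$ and $\gamma=\sigma+\tau$. If the bond is simple, $\tau$ is of type $a$ or $b$, because in the other split types $\alpha$ admits no further adjacent node; and $\gamma$ has the same type. If the bond is multiple, $\tau$ is of type $a$. From $E(\gamma)>0$ we get $E(\tau)=0$, so $\alpha$ is the short end. Then $F(\sigma)=-1$ forces $\tau=\alpha$, and $\gamma$ is of type $b(n+1)$ or $g'$.

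Let $\tau$ be unsplit. By Lemma~\ref{lem:pairs}(3), $F(\sigma)=-1$, so $D(\tau)=-2$ and $\gamma=2\sigma+\tau$. If $\tau$ is of type $2a$, $2b(m)$, $d(m)$ or $b'$, then $\gamma$ is of type $2b(n+1)$, $2b(n+m)$, $d(n+m)$ or $f$, respectively. Type $2g$ leaves no room for $\sigma$. If $\tau$ is of type $aa$, each of its nodes is joined to an end of $\supp\sigma$. When both bonds are simple, both are at $\delta$, and $\gamma$ is of type $d(n+2)$. Otherwise one node is long and joined to $\delta$, the other is joined to $\varepsilon$, and $\gamma$ is of type $c(n+2)$.

In all the disjoint cases, the only nodes that can lie outside $S^p/K$ are $\varepsilon$ and, for split $\tau$, the far end of $\supp\tau$. These are positive or special for $\gamma$. Theorem~\ref{thm:crit} is proved.

\section{Quotients of general spherical systems}\label{sec:gen}

\refstepcounter{subsection}

\begin{theorem}\label{thm:main}
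Every distinguished subset $K$ of colors of a spherical system is good, and the monoid $M$ is free.
\end{theorem}

We first show that the remaining axioms are automatic, and that only extremal rays matter.

\begin{lemma}\label{lem:ax}
Let $\Sigma'$ be a set of minimal generators of $M$ that are spherical $R$-roots compatible with $S^p/K$, and let $A'=\bigcup_{\alpha\in S\cap\Sigma'}A(\alpha)$. Then $(S^p/K,\Sigma',A')$ is a spherical system.

If $\Sigma'=\Sigma/K$, there is a map from its colors onto $\Delta\setminus K$ that preserves the values on $M$ and sends the colors moved by $\alpha$ onto $\Delta(\alpha)\setminus K$.
\end{lemma}

\begin{proof}
By \eqref{eq:test}, a root that carries no color of $K$ lies in $M$. A minimal generator that involves a root of $M$ equals that root. Minimal generators are not proportional, and $S\cap\Sigma'\subset\Sigma$, so (A2) and (A3) hold.

For (A1), let $D\in A(\alpha)$ with $\alpha\in\Sigma'$, and let $D(\gamma)>0$ with $\gamma\in\Sigma'$. Then $\gamma$ involves a simple root $\beta$ that carries $D$. If $\beta\ne\alpha$, the other color of $\beta$ is negative on $\alpha$, so it is not in $K$. In any case $\beta\in M$, and $\gamma=\beta$.

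If $2\alpha\in\Sigma'$, then $\alpha\notin\Sigma$ by minimality, so $2\alpha\in\Sigma$. No other element of $\Sigma'$ involves $2\alpha$, and ($\Sigma1$) follows.

Let $\alpha+\alpha'\in\Sigma'\setminus\Sigma$ be of type $aa$. Then $\alpha,\alpha'\in\Sigma\setminus M$, so $\alpha=[D,E]$ with $D\in K$. Since $D(\alpha')=-1$, we have $E(\alpha')=1$. Thus $E\notin K$, and $\alpha'=[D',E]$ with $D'\in K$. On $M$ we get $\alpha^\vee=E=\alpha'^\vee$, which gives ($\Sigma2$).

Finally, let $\Sigma'=\Sigma/K$, and let $\alpha$ be a node outside $S^p/K$ and $\Sigma'$. Then $\Delta(\alpha)\setminus K$ has one element. On $M$ it equals $\frac12\alpha^\vee$ if $2\alpha\in\Sigma'$, and $\alpha^\vee$ otherwise. We have just seen that the two nodes of a root of type $aa$ give the same element. Together with $A'\subset A$, this defines the map.
\end{proof}

\begin{lemma}\label{lem:sat}
Let $\gamma_1,\dots,\gamma_s\in M$ be the primitive generators of the extremal rays of $\mathbb Q_{\ge0}M$. If they are spherical $R$-roots compatible with $S^p/K$, then they freely generate $M$.
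\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ax} they are the roots of a spherical system, so they are linearly independent. If they do not generate $M$, there is a non-zero $\gamma=\sum_{i\in J}t_i\gamma_i\in M$ with $0<t_i<1$.

The facet opposite to $\gamma_i$ is cut out by a coordinate of $\mathbb Q\Sigma$. So some root of $\Sigma$ occurs in $\gamma_i$, say with multiplicity $k_i$, and in no other $\gamma_j$. For $i\in J$ we have $k_it_i\in\Z$, so $k_i\ge2$. Hence $\gamma_i$ is not of type $a$, $b$, $g'$, $aa$ or $2a$.

Choose a node $\alpha$ with $\alpha^\vee(\gamma)>0$. By Lemma~\ref{lem:pairs} it is a positive node of exactly one $\gamma_i$, $i\in J$, and
\[1\le\alpha^\vee(\gamma)\le t_i\,\alpha^\vee(\gamma_i).\]
So $\gamma_i$ is unsplit, and the other nodes of its support lie in $S^p/K$. Suppose that $\supp\gamma_j$ meets $\supp\gamma_i$ for some $j\in J\setminus\{i\}$.

If $\alpha^\vee(\gamma_j)=0$, then $\gamma_j$ is orthogonal to $\supp\gamma_i$, so its support contains $\supp\gamma_i$. Then $\alpha$ is the special node of $\gamma_j$, which is of type $c$. The positive node of $\gamma_j$ then lies in $\supp\gamma_i\setminus\{\alpha\}\subset S^p/K$, which is impossible.

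If $\alpha^\vee(\gamma_j)<0$, then $t_i>\frac12$, so $k_i\ge3$ and $\gamma_i$ is of type $b'$ or $2g$. The support of $\gamma_j$ avoids $\alpha$, hence the multiple bond. So $\gamma_j$ is of type $d(3)$ and $\gamma_i$ of type $b'$. By (P), the positive node of $\gamma_j$ is the first node of $\gamma_i$, which again lies in $S^p/K$.

Thus $\supp\gamma_i$ is disjoint from the other supports. It follows that $t_i\gamma_i\in\Z\Sigma$, although $\gamma_i$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $r$ and, for fixed $r$, on $|K|$. By the two lemmas, it suffices to show that the primitive generator $\gamma$ of an extremal ray is a spherical $R$-root compatible with $S^p/K$.

Let $\Sigma_1$ be the set of roots occurring in $\gamma$, and $S_1=\supp\gamma$. Restricting $\Sy$ to $S_1$ and $\Sigma_1$ gives a cuspidal spherical system. Let $K_1$ consist of the colors of $K$ carried by roots of $\Sigma_1$. These are colors of the restricted system. The other colors of $K$ vanish on $\Sigma_1$, being non-positive there and zero on $\gamma$. So $K_1$ is distinguished, and its monoid is $M\cap\N\Sigma_1$, which equals $\N\gamma$ by extremality. Also $(S^p\cap S_1)/K_1\subset S^p/K$.

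We may therefore assume that $\Sy$ is cuspidal, that $M=\N\gamma$ with $\gamma$ involving all roots, and that no color of $K$ is zero. If $r=1$, then $\gamma\in\Sigma$ and we are done. If $r\ge2$ and $K$ is minimal, the pair is critical and Theorem~\ref{thm:crit} applies.

Otherwise let $K'$ be a non-empty proper distinguished subset of $K$. By induction it is good, and $\Sy/K'$ has rank less than $r$. Let $K''$ be the preimage of $K\setminus K'$ under the map of Lemma~\ref{lem:ax}. It is distinguished in $\Sy/K'$, its monoid is $M$, and $(S^p/K')/K''=S^p/K$. By induction $K''$ is good. Hence $\gamma$ is a spherical $R$-root compatible with $S^p/K$.
\end{proof}

\end{document}
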